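\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\let\hat\widehat
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HRule}{\par\noindent\rule{\linewidth}{0.5mm}\par}

\title{The Minimax Rate of Nonparametric Filament Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a filament from points observed with bounded additive noise. When the noise density vanishes to order $\beta$ at the edge of its support, we show that the minimax rate in Hausdorff distance is $(\log n/n)^{1/(\beta+2)}$, for both open and closed curves. This improves the rate $(\log n/n)^{1/(\beta+5/2)}$ of Genovese, Perone-Pacifico, Verdinelli and Wasserman. More generally, for $d$-dimensional sets whose reach exceeds the noise level, the rate is $(\log n/n)^{1/(\beta+d+1)}$ in every ambient dimension. It is attained by a polynomial-time estimator that uses none of the parameters of the model. We also find the rate under background clutter, up to a logarithmic factor.
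\end{abstract}

\tableofcontents

\section{Introduction}

A filament is a curve around which data concentrate. We work with the model
\begin{equation}\label{eq:model}
Y_i=X_i+\xi_i,\qquad i=1,\ldots,n,
\end{equation}
where the unobserved points $X_i$ lie on a set $\Gamma\subset\R^D$ of dimension $d<D$. The noise $\xi_i$ lies in a ball of unknown radius $\sigma$, and its density may vanish like $(\sigma-|z|)^\beta$ at the edge of the ball. We want to recover $\Gamma$ in Hausdorff distance.

\citet{gpvw-a}, henceforth GPVW, studied this problem for planar curves. They estimate the support of $Y$ by a union of balls and then locate the ridge of its Euclidean distance transform (EDT). Their main result (Theorem 9 of the arXiv version) gives the rate $(\log n/n)^{1/(\beta+5/2)}$. They leave open both the optimal rate and the construction of a tractable estimator that attains it. The rate for manifolds under spherically symmetric noise is also raised by \citet{gpvw-b}.

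Rates are known in several neighboring models. These include: noise that is uniform on the normal fibers \citep{gpvw-b,kim}; noise that is absent, vanishing or nearly perpendicular \citep{aamari-levrard,divol,puchkin,aal}; data whose density is bounded below on a tube around $\Gamma$ \citep{aaron,aizenbud}; and Gaussian or unknown noise, where the rates are logarithmic \citep{gpvw-c,capitao}. In \eqref{eq:model} the noise has fixed size, it moves points along $\Gamma$ as well as across it, and the density of $Y$ vanishes at the boundary of its support. We are not aware of an earlier determination of the minimax rate in this setting, even for planar curves.

Our method alternates between two steps:
\begin{enumerate}
\item Convert an estimate of the support into an estimate of $\Gamma$. This is the EDT step of GPVW.
\item Use that estimate of $\Gamma$, together with the data, to estimate the support twice as accurately as before.
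\end{enumerate}

\medskip
{\em Summary of Results.} Put
\begin{equation}
\gamma=\beta+d+1,\qquad r_n=\left(\frac{\log n}{n}\right)^{1/\gamma}.
\end{equation}
\begin{enumerate}
\item A single estimator recovers $\Gamma$ and $\sigma$ at rate $r_n$ whenever the reach of $\Gamma$ exceeds $\sigma$ (Theorem \ref{thm:upper}). The set may have endpoints, edges, corners and several components. The estimator takes only the data as input, and it runs in polynomial time for fixed $D$.
\item The rate $r_n$ is optimal, including the logarithm. This remains true if $X$ is uniform on a manifold and the noise has a known density that is regular inside the ball (Theorem \ref{thm:lower}). In particular, the minimax rate in the model of GPVW is $(\log n/n)^{1/(\beta+2)}$ (Corollary \ref{cor:minimax}).
\item With background clutter, the minimax rate over the same class of sets is $n^{-1/(2\gamma-1)}$, up to a logarithmic factor (Theorem \ref{thm:clutter}).
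\end{enumerate}
All proofs are collected in Section \ref{sec:proofs}.

\medskip
{\em Notation.} We write $|x|$ for the Euclidean norm, $B(x,r)$ for a closed ball and $\vol$ for Lebesgue measure. Let $\dist(x,A)=\inf_{y\in A}|x-y|$ and $A\oplus r=\bigcup_{x\in A}B(x,r)$. The Hausdorff distance is
\[
d_H(A,A')=\inf\{r:\ A\subset A'\oplus r\ \text{ and }\ A'\subset A\oplus r\}.
\]
The letters $c$ and $C$ denote positive constants that depend only on the fixed parameters of the problem and may change from line to line.

\section{The Model}

The pairs $(X_i,\xi_i)$ in \eqref{eq:model} are independent copies of a pair $(X,\xi)$. The \emph{reach} of a compact set $\Gamma$ is the supremum of the numbers $r$ such that each $y$ with $\dist(y,\Gamma)<r$ has a unique nearest point $\pi(y)$ in $\Gamma$ \citep{federer}. Fix real numbers $1\le d<D$, $\beta\ge0$, $0<\sigma<\Delta$ and $a,b,R>0$. Our assumptions are:

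\begin{description}
\item[(A1)] The law $\mu$ of $X$ has support $\Gamma\subset B(0,R)$, and $\mu(B(x,r))\ge ar^d$ for all $x\in\Gamma$ and $0<r\le\sigma$.
\item[(A2)] Given $X$, the noise $\xi$ has a density that vanishes outside $B(0,\sigma)$ and is at least $b(\sigma-|z|)^\beta$ for $|z|<\sigma$.
\item[(A3)] The reach of $\Gamma$ is at least $\Delta$.
\end{description}

Let $\cQ$ be the resulting class of distributions $Q$ of $Y$. The noise need not be symmetric, centered or independent of $X$. The support of $Q$ is
\[
S=\Gamma\oplus\sigma .
\]
The set $\Gamma$ has empty interior. Otherwise it would contain $cr^{-D}$ disjoint balls of small radius $r$, each of mass at least $ar^d$.

GPVW take $D=2$ and $X=f(U)$, where $f:[0,1]\to\R^2$ is a smooth simple curve of constant speed and $U$ has a density bounded above and away from zero. Their noise density is radial, nonincreasing, positive inside the ball and asymptotic to $C(\sigma-|z|)^\beta$ at its edge. For $\beta<\infty$ these conditions imply (A1), with $d=1$, and (A2). They measure regularity by the \emph{thickness} $\Delta(f)$, the infimum of the radii of circles through three points of the curve. They assume that $\sigma<\Delta(f)$ and, for open curves, that $|f(1)-f(0)|>2\Delta(f)$. Hence their model is a special case of ours:

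\begin{lemma}\label{lem:thick}
Let $f$ be a smooth simple planar curve with $\Delta(f)\ge\Delta$. If $f$ is open, suppose also that $|f(1)-f(0)|\ge2\Delta$. Then its image has reach at least $\Delta$.
\end{lemma}

\section{Estimation}

\subsection{Two Facts from Geometry}

The first fact is Theorem 4.8(7) of \citet{federer}. If $0<\dist(y,\Gamma)<\Delta$, $p=\pi(y)$ and $\nu=(y-p)/|y-p|$, then
\begin{equation}\label{eq:federer}
\ip{\nu}{x-p}\le\frac{|x-p|^2}{2\Delta}\qquad\text{for all }x\in\Gamma .
\end{equation}
Expanding $|p+t\nu-x|^2$ shows that $\dist(p+t\nu,\Gamma)=t$ for $0\le t\le\Delta$.

The second fact is the classical concavity of $\dist(y,\Gamma)^2-|y|^2$, which we use in the following form. Fix $L=80$. Given points $y$ and $Y$, extend the segment from $y$ to $Y$ as far as
\[
z=z(y,Y)=Y+L(Y-y).
\]
For every $x$, expanding the squares gives
\begin{equation}\label{eq:stewart}
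L|y-x|^2+|z-x|^2=(L+1)|Y-x|^2+L(L+1)|Y-y|^2 .
\end{equation}
Define $v(y)=\dist(y,\Gamma)^2-\sigma^2$, so that $S=\{v\le0\}$. Taking $x$ to be a point of $\Gamma$ nearest to $Y$, we obtain
\begin{equation}\label{eq:lever}
Lv(y)+v(z)\le(L+1)v(Y)+L(L+1)|Y-y|^2 .
\end{equation}
If $Y$ is an observation, then $v(Y)\le0$. So an estimate of $v(z)$ yields an upper bound on $v(y)$, and the error of that estimate is divided by $L$. Our method is built on this contraction.

\subsection{From Supports to Filaments}

We represent sets on the grid $G_\delta=(\delta/\sqrt D)\,\mathbb Z^D$. Every point of $\R^D$ is within $\delta/2$ of $G_\delta$. Call $A\subset G_\delta$ a \emph{$\delta$-picture} of $S$ if
\[
G_\delta\cap S\subset A\subset S\oplus\delta .
\]
The following step and lemma are grid versions of the EDT estimator of GPVW and of its analysis.

\HRule
\begin{center}\underline{\sf The EDT Step}\end{center}

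{\sc Input}: a finite nonempty set $A\subset G_\delta$.

{\sc Output}: a set $\hat\Gamma$ and a number $\hat\sigma$.

{\sc Algorithm}:
\begin{enumerate}
\item Let $\hat\Lambda(y)=\dist(y,G_\delta\setminus A)$ and $\hat\sigma=\max_{y\in A}\hat\Lambda(y)$.
\item Let $\hat\Gamma=\{y\in A:\ \hat\Lambda(y)\ge\hat\sigma-3\delta\}$.
\end{enumerate}
\HRule

\begin{lemma}\label{lem:edt}
Let $\delta\le\min\{\sigma,(\Delta-\sigma)/2\}$. If $A$ is a $\delta$-picture of $S$, then
\begin{equation}\label{eq:pilot}
d_H(\hat\Gamma,\Gamma)\le6\delta\qquad\text{and}\qquad|\hat\sigma-\sigma|\le3\delta .
\end{equation}
\end{lemma}

\subsection{From Filaments Back to Supports}

Given $\hat\Gamma$, $\hat\sigma$ and $\delta$, put $\hat v(z)=\dist(z,\hat\Gamma)^2-\hat\sigma^2$. Say that a point $Y$ \emph{certifies} $y$ if
\[
L|Y-y|\le\hat\sigma/2\qquad\text{and}\qquad
\hat v(z(y,Y))\ge L(L+1)|Y-y|^2-40\hat\sigma\delta .
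\]

\HRule
\begin{center}\underline{\sf The Refinement Step}\end{center}

{\sc Input}: the data, $\hat\Gamma$, $\hat\sigma$ and $\delta$.

{\sc Output}: a set $A'\subset G_{\delta/2}$.

{\sc Algorithm}: Put $y\in G_{\delta/2}$ in $A'$ if
\begin{enumerate}
\item[(a)] $\dist(y,\hat\Gamma)\le\hat\sigma-9\delta$, or
\item[(b)] some observation $Y_i$ certifies $y$.
\end{enumerate}
\HRule
\medskip

To analyze this step we need a version of certification that does not involve the estimates. Call $Y\in S$ a \emph{$\delta$-witness} for $y$ if
\[
L|Y-y|\le\sigma/4\qquad\text{and}\qquad
v(z(y,Y))\ge L(L+1)|Y-y|^2-\sigma\delta .
\]
Witnesses are needed only in the shell $S_\delta=\{y:\ \sigma-18\delta\le\dist(y,\Gamma)\le\sigma\}$.

\begin{lemma}\label{lem:refine}
Suppose that $\delta\le\sigma/100$ and that \eqref{eq:pilot} holds.
\begin{enumerate}
\item If $y$ satisfies {\rm(a)}, or if some point of $S$ certifies $y$, then $y\in S\oplus(\delta/2)$.
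\item Every $y\in S\setminus S_\delta$ satisfies {\rm(a)}.
\item Every $\delta$-witness for $y$ certifies $y$.
\end{enumerate}
Thus $A'$ is a $(\delta/2)$-picture of $S$ if each $y\in G_{\delta/2}\cap S_\delta$ has a $\delta$-witness among the observations.
\end{lemma}

The next lemma is the main ingredient of the upper bound.

\begin{lemma}\label{lem:witness}
There are $c,\delta_*>0$ such that, for all $Q\in\cQ$, $0<\delta\le\delta_*$ and $y\in S_\delta$,
\[
\PP(Y\text{ is a $\delta$-witness for }y)\ge c\,\delta^{\beta+d+1}.
\]
\end{lemma}

To see where the exponent comes from, consider a straight segment in the plane. We ask that $|\xi|$ be within order $\delta$ of $\sigma$, which costs a factor $\delta^{\beta+1}$. In the middle of the segment, $X$ may range over a length $\sqrt\delta$ and the direction of $\xi$ over an angle $\sqrt\delta$. At an endpoint, $X$ is confined to a length $\delta$, but the direction of $\xi$ may range over an angle of order one. The product is $\delta$ in both cases. In general the two ranges are polar convex bodies, and a Mahler-type inequality bounds the product of their volumes. The same reciprocity between caps and dual caps is used in polytope approximation by \citet{arya-a} and \citet{arya-b}.

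\subsection{The Halving Estimator}

We start from the union of balls of \citet{dw} and repeat the two steps until successive estimates disagree. The stopping rule is in the spirit of \citet{lepski}. Let $\delta_k=2^{-k}/\log n$.

\HRule
\begin{center}\underline{\sf The Halving Estimator}\end{center}

{\sc Input}: $Y_1,\ldots,Y_n$.

{\sc Output}: a set $\hat\Gamma$ and a number $\hat\sigma$.

{\sc Algorithm}:
\begin{enumerate}
\item Let $A_0=G_{\delta_0}\cap\bigcup_iB(Y_i,\delta_0)$. Apply the EDT step to get $(\hat\Gamma_0,\hat\sigma_0)$.
\item For $k=0,1,2,\ldots$:
\begin{enumerate}
\item[(i)] If $\delta_k\le n^{-1/2}$, stop.
\item[(ii)] Apply the refinement step to $(\hat\Gamma_k,\hat\sigma_k,\delta_k)$ to get $A_{k+1}$. If it is empty, stop.
\item[(iii)] Apply the EDT step to $A_{k+1}\subset G_{\delta_{k+1}}$ to get $(\hat\Gamma_{k+1},\hat\sigma_{k+1})$.
\item[(iv)] If $d_H(\hat\Gamma_{k+1},\hat\Gamma_k)+|\hat\sigma_{k+1}-\hat\sigma_k|>14\delta_k$, stop.
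\end{enumerate}
\item Return $(\hat\Gamma_k,\hat\sigma_k)$, where $k$ is the index at which the loop stopped.
\end{enumerate}
\HRule

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that, for all large $n$, the halving estimator satisfies
\[
\sup_{Q\in\cQ}\PP\Bigl(d_H(\hat\Gamma,\Gamma)+|\hat\sigma-\sigma|>Cr_n\Bigr)\le\frac1{n^2}
\qquad\text{and}\qquad
\sup_{Q\in\cQ}\EE\,d_H(\hat\Gamma,\Gamma)\le Cr_n .
\]
It can be computed with $O(n^{D+1})$ arithmetic operations.
\end{theorem}

\subsection{Optimality}

Call a noise density \emph{regular} if $\phi(z)=\Phi(\sigma^2-|z|^2)$, where $\Phi$ is nondecreasing, zero on $(-\infty,0]$, smooth on $(0,\sigma^2]$, and
\begin{equation}\label{eq:regular}
\Phi(s)\ge cs^\beta,\qquad|\Phi^{(k)}(s)|\le C_ks^{\beta-k}\qquad(0<s\le\sigma^2,\ k\ge0).
\end{equation}
Examples are the uniform and truncated Gaussian densities, for which $\beta=0$, and the density proportional to $(\sigma^2-|z|^2)^\beta$ on the ball. Below, infima are over all estimators.

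\begin{theorem}\label{thm:lower}
Let $d$ be an integer and let $\phi$ be regular. Let $\Gamma_0$ be a compact smooth $d$-dimensional submanifold of $\R^D$, with or without boundary, that has reach greater than $\Delta$ and contains a flat $d$-dimensional disc of radius $5\sigma$. There are $c>0$ and finite families $\mathcal M_n$ of manifolds diffeomorphic to $\Gamma_0$, each of reach at least $\Delta$, with the following property. If $X$ is uniform on $\Gamma$ and $\xi\sim\phi$ is independent of $X$, then
\[
\inf_{\hat\Gamma}\max_{\Gamma\in\mathcal M_n}\PP\bigl(d_H(\hat\Gamma,\Gamma)\ge cr_n\bigr)\longrightarrow1 .
\]
These distributions belong to $\cQ$ if $R$ is large enough and $a,b$ are small enough, depending on $\Gamma_0$ and $\phi$ but not on $n$.
\end{theorem}

\begin{corollary}\label{cor:minimax}
If $d$ is an integer, $R$ is large enough and $a,b$ are small enough, then
\[
\inf_{\hat\Gamma}\sup_{Q\in\cQ}\EE\,d_H(\hat\Gamma,\Gamma)\asymp\left(\frac{\log n}{n}\right)^{1/(\beta+d+1)} .
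\]
For $d=1$ and $D=2$, the same holds over the members of $\cQ$ that satisfy the assumptions of GPVW with a closed curve, and also over those that do so with an open curve.
\end{corollary}

\subsection{Clutter}

Now let the data have law $\eta Q+(1-\eta)Q_0$, where $Q\in\cQ$ and $0<\eta<1$ is fixed but unknown. The clutter distribution $Q_0$ is uniform on a known compact set $\cC\supset B(0,R+\sigma)$. We assume that a set $\cC_0\subset\cC\setminus B(0,R+\sigma)$ of positive volume is known, from which the clutter level can be estimated.

One certifying observation is no longer enough. Instead we accept $y$ when the number of certifying observations is significantly larger than clutter would produce.

\begin{theorem}\label{thm:clutter}
In the model with clutter, the following hold for all large $n$.
\begin{enumerate}
\item There is an estimator, depending only on the data, $\cC$ and $\cC_0$, with
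\[
\sup_{Q\in\cQ}\EE\,d_H(\hat\Gamma,\Gamma)\le C\left(\frac{\log^2n}{n}\right)^{1/(2\beta+2d+1)} .
\]
\item If $d$ is an integer and $a,b$ are small enough, then
\[
\inf_{\hat\Gamma}\sup_{Q\in\cQ}\EE\,d_H(\hat\Gamma,\Gamma)\ge c\,n^{-1/(2\beta+2d+1)},
\]
even if the noise has a known regular density.
\end{enumerate}
\end{theorem}

\section{Examples}

{\em Uniform noise.} For a planar filament with noise uniform on a disc, the rate given by GPVW is $(\log n/n)^{2/5}$. The minimax rate is $(\log n/n)^{1/2}$. It is the same for a filament in $\R^3$, and it is $(\log n/n)^{1/3}$ for a sheet in $\R^3$.

\medskip
{\em Endpoints.} Let $X$ be uniform on a segment and let $\phi$ be regular. Take $y$ on the line of the segment, beyond an endpoint and at depth $t$ in $S$. The density of $Y$ at $y$ has order $\int_0^t(t-u)^\beta du\asymp t^{\beta+1}$. Thus the order $t^{\beta+1/2}$ in Lemma 1 of GPVW does not extend to the end caps, where the data are sparser. We do not use that lemma. The refinement step pools observations over a fixed fraction of the cap, which is why open curves can be estimated as well as closed ones.

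\medskip
{\em An irregular noise density.} One might hope that Theorem \ref{thm:lower} holds for every known density allowed by GPVW. It does not, because a singularity inside the ball can carry more information than the edge. The following density has a conical point at the origin.

\begin{proposition}\label{prop:cone}
Let $D=2$, $d=1$ and $\beta\ge11$. Suppose that $\xi$ is independent of $X$ and has the known density proportional to $(\sigma-|z|)_+^\beta$. Then some estimator satisfies $d_H(\hat\Gamma,\Gamma)\le n^{-1/13}=o(r_n)$ with probability tending to one, uniformly under {\rm(A1)}.
\end{proposition}

\section{Discussion}

It is natural to compare the halving estimator with one that replaces the union of balls by the $r$-convex hull, as \citet{aaron} do for densities bounded below on $S$. That hull has rate $(\log n/n)^{2/(D+1)}$ in their setting \citep{rodriguez}. Its analysis asks for an observation in every cap of $S$ of depth $\delta$. In our model with regular noise, such a cap has mass of order $\delta^{\beta+(d+D+1)/2}$ when $\Gamma$ is a manifold without boundary. This count already suggests the exponent $1/\gamma$ for closed hypersurfaces, including closed planar curves. It gives a slower rate at endpoints and in higher codimension. Lemma \ref{lem:witness} removes both losses.

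The results have some limitations. The output is a set of fitted values, not a parameterized curve. The constants are not optimized and depend on $D$, and we make no claim about performance at moderate sample sizes. Under clutter a logarithmic gap remains, and the lower bound there uses an endpoint or corner, so it does not determine the rate for closed curves. We have not treated $\beta=\infty$, crossing filaments, or classes with bounds on higher derivatives.

\section{Supplementary Material}\label{sec:proofs}

\subsection{Proofs for the Upper Bound}

\begin{proof}[Proof of Lemma \ref{lem:thick}]
Suppose that a point $y$ at distance $\rho<\Delta$ from the curve has two nearest points $x$ and $x'$. Since $|x-x'|<2\Delta$, they are not the two endpoints. Say that $x$ is not an endpoint. The circle $\partial B(y,\rho)$ is then tangent to the curve at $x$ and passes through $x'$. It is the limit of the circles through $x$, $x''$ and $x'$ as $x''\to x$ along the curve. Hence $\rho\ge\Delta(f)$, a contradiction.
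\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:edt}]
Let $y\in\R^D$ have $\rho=\dist(y,\Gamma)\le\sigma+\delta$. We claim that
\begin{equation}\label{eq:sandwich}
\sigma-\rho\le\hat\Lambda(y)\le\sigma-\rho+5\delta/2 .
\end{equation}
The lower bound holds because $G_\delta\setminus A$ is disjoint from $S$. For the upper bound, first let $\rho>0$. By \eqref{eq:federer}, the ray from $\pi(y)$ through $y$ contains a point $y'$ with $\dist(y',\Gamma)=\sigma+2\delta$ and $|y'-y|=\sigma+2\delta-\rho$. A grid point within $\delta/2$ of $y'$ is outside $S\oplus\delta$, and hence outside $A$. This gives the bound. It extends to $\rho=0$ by continuity, since $\Gamma$ has empty interior.

Every point of $\Gamma$ is within $\delta/2$ of a grid point. That grid point lies in $A$ and has $\hat\Lambda\ge\sigma-\delta/2$. With \eqref{eq:sandwich}, this gives $\sigma-\delta/2\le\hat\sigma\le\sigma+5\delta/2$ and shows that the grid point lies in $\hat\Gamma$. Conversely, if $y\in\hat\Gamma$ then $\sigma-\rho+5\delta/2\ge\hat\sigma-3\delta\ge\sigma-7\delta/2$, so $\rho\le6\delta$.
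\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:refine}]
We have $0.97\sigma\le\hat\sigma\le1.03\sigma$. If $Y\in S$ certifies $y$ or is a witness for $y$, then $z=z(y,Y)$ satisfies $\dist(z,\Gamma)\le2\sigma$. Therefore
\begin{equation}\label{eq:verr}
|\hat v(z)-v(z)|\le6\delta(4\sigma+6\delta)+3\delta(2\sigma+3\delta)\le31\sigma\delta .
\end{equation}

{\em 1.} Condition (a) implies $\dist(y,\Gamma)\le\hat\sigma-3\delta\le\sigma$. If $Y\in S$ certifies $y$, then \eqref{eq:lever} and \eqref{eq:verr} give
\[
Lv(y)\le L(L+1)|Y-y|^2-v(z)\le40\hat\sigma\delta+31\sigma\delta\le80\sigma\delta .
\]
Hence $\dist(y,\Gamma)^2\le\sigma^2+\sigma\delta\le(\sigma+\delta/2)^2$.

{\em 2.} Here $\dist(y,\hat\Gamma)\le\sigma-12\delta\le\hat\sigma-9\delta$.

{\em 3.} This follows from \eqref{eq:verr}, since $\sigma/4\le\hat\sigma/2$ and $32\sigma\le40\hat\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:witness}]
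Rescale and translate so that $\sigma=1$ and $\pi(y)=0$. Then $1-18\delta\le|y|\le1$. Let $\kappa=1-1/\Delta\in(0,1)$. By \eqref{eq:federer},
\begin{equation}\label{eq:e}
e(x):=|x|^2-2\ip xy\ge\kappa|x|^2\qquad(x\in\Gamma).
\end{equation}
Let $0<\epsilon\le\delta\le\delta_*$, with $\delta_*$ small. No constant below depends on $\epsilon$, $\delta$, $y$ or $Q$.

\smallskip
{\em Step 1: a convex body close to $\Gamma$.}
Let $P_0$ be the set of finite convex combinations $u=\sum t_jx_j$ of points of $\Gamma$ such that $\sum t_je(x_j)\le\epsilon$. It is convex. Since $0\in\Gamma$ and $e(0)=0$, it contains $0$ and the points
\begin{equation}\label{eq:shrunk}
\frac{\epsilon}{\epsilon+e(x)}\,x\qquad(x\in\Gamma).
\end{equation}
For $u\in P_0$, \eqref{eq:e} gives $\sum t_j|x_j|^2\le\epsilon/\kappa$. Hence $|u|^2\le\epsilon/\kappa$. Also $|\ip uy|\le\epsilon/\kappa$, because $2\ip uy=\sum t_j|x_j|^2-\sum t_je(x_j)$.

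Let $\rho=\dist(u,\Gamma)$, so that $\rho\le|u|<1$. If $\rho>0$, apply \eqref{eq:federer} at $u$ to each $x_j$ and average:
\[
\rho\le\frac{\sum t_j|x_j-\pi(u)|^2}{2\Delta}
=\frac{\rho^2+\sum t_j|x_j-u|^2}{2\Delta}\le\frac\rho2+\frac{\epsilon}{2\kappa}.
\]
Thus $\rho\le\epsilon/\kappa$. Let $P$ be the closure of $P_0\oplus\epsilon$. It is a convex body containing $B(0,\epsilon)$, and
\begin{equation}\label{eq:P}
|u|\le C\sqrt\epsilon,\qquad|\ip uy|\le C\epsilon,\qquad\dist(u,\Gamma)\le C\epsilon\qquad(u\in P).
\end{equation}

\smallskip
{\em Step 2: its polar.}
Define the norm $\|w\|_*=\epsilon^{-1}\max_{u\in P}|\ip uw|$, and let $W$ be its unit ball. The inclusion $B(0,\epsilon)\subset P$, \eqref{eq:P} and \eqref{eq:shrunk} give, respectively,
\begin{equation}\label{eq:norm}
|w|\le\|w\|_*,\qquad\|y\|_*\le C,\qquad|\ip xw|\le(\epsilon+e(x))\|w\|_*\quad(x\in\Gamma).
\end{equation}
Choose $u_1,\ldots,u_D\in P$ to maximize $V=|\det(u_1,\ldots,u_D)|$. The simplex with vertices $0,u_1,\ldots,u_D$ lies in $P$, so $\vol(P)\ge V/D!$. By Cramer's rule, each $u\in P$ is a linear combination of the $u_j$ with coefficients in $[-1,1]$. So $W$ contains the set $\{w:\max_j|\ip{u_j}w|\le\epsilon/D\}$, whose volume is $(2\epsilon/D)^D/V$. Therefore
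\begin{equation}\label{eq:mahler}
\vol(P)\vol(W)\ge c\epsilon^D .
\end{equation}

\smallskip
{\em Step 3: an event for $X$.}
By \eqref{eq:P}, there is $C_1$ such that, for each $u\in P$, the ball $B(u,C_1\epsilon)$ contains a ball of radius $\epsilon$ centered on $\Gamma$. Let $E=P\oplus C_1\epsilon$. By (A1) and Fubini's theorem,
\begin{equation}\label{eq:massX}
a\epsilon^d\vol(P)\le\int_P\mu(B(u,C_1\epsilon))\,du\le C\epsilon^D\mu(E).
\end{equation}
By \eqref{eq:P} and \eqref{eq:norm}, every $x\in E$ satisfies
\begin{equation}\label{eq:E}
|x|\le C\sqrt\epsilon\qquad\text{and}\qquad|\ip xw|\le C\epsilon\|w\|_*\quad\text{for all }w .
\end{equation}

\smallskip
{\em Step 4: an event for $\xi$.}
Let $\tau=1/(8(L+1))$ and
\[
H=\{\zeta:\ 1-\epsilon\le|\zeta|\le1,\ \|\zeta-y\|_*\le\tau\}.
\]
For a small constant $\tau'$, let $\Omega$ be the set of unit vectors in the directions of the points of $y+\tau'W$. Since $y+\tau'W\subset B(0,2)$, polar coordinates show that $\Omega$ has surface measure at least $D2^{-D}\vol(\tau'W)$.

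Suppose that $1-\epsilon\le|\zeta|\le1$ and $\zeta/|\zeta|\in\Omega$. Then $\zeta=t(y+w)$ with $\|w\|_*\le\tau'$ and $|t-1|\le C(\delta+\tau')$. Hence
\[
\|\zeta-y\|_*\le|t-1|\,\|y\|_*+t\|w\|_*\le C(\delta+\tau').
\]
Fix $\tau'$ and $\delta_*$ so small that this is at most $\tau$. Then all such $\zeta$ lie in $H$, and (A2) gives
\[
\PP(\xi\in H\mid X)\ge c\vol(W)\int_{1-\epsilon}^1(1-r)^\beta r^{D-1}dr\ge c\epsilon^{\beta+1}\vol(W).
\]
Combining this with \eqref{eq:massX} and \eqref{eq:mahler},
\begin{equation}\label{eq:joint}
\PP(X\in E,\ \xi\in H)\ge c\epsilon^{d-D}\vol(P)\,\epsilon^{\beta+1}\vol(W)\ge c\epsilon^{\beta+d+1}.
\end{equation}

\smallskip
{\em Step 5: these events produce a witness.}
Suppose that $X\in E$ and $\xi\in H$, and put $w=\xi-y$. Then $Y-y=X+w$, so $L|Y-y|\le L(C\sqrt\epsilon+\tau)\le1/4$. Also $z=z(y,Y)=y+(L+1)(X+w)$. For $x\in\Gamma$, the bounds \eqref{eq:norm}, \eqref{eq:E} and \eqref{eq:e} give
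\begin{align*}
|z|^2-|z-x|^2&=-e(x)+2(L+1)\ip wx+2(L+1)\ip Xx\\
&\le-e(x)+\tfrac14(\epsilon+e(x))+C\sqrt\epsilon\,|x|\\
&\le\tfrac14\epsilon-\tfrac34\kappa|x|^2+C\sqrt\epsilon\,|x|\ \le\ C\epsilon .
\end{align*}
Hence $v(z)\ge|z|^2-1-C\epsilon$. Next, $\|\xi\|_*\le C$, so \eqref{eq:E} gives $|Y|^2\ge|\xi|^2+2\ip X\xi\ge1-C\epsilon$. By \eqref{eq:stewart} with $x=0$, and since $|y|\le1$,
\[
|z|^2=(L+1)|Y|^2-L|y|^2+L(L+1)|Y-y|^2\ge1-C\epsilon+L(L+1)|Y-y|^2 .
\]
Thus $v(z)\ge L(L+1)|Y-y|^2-C_2\epsilon$ for a constant $C_2\ge1$. Take $\epsilon=\delta/C_2$. Then $Y$ is a $\delta$-witness, and \eqref{eq:joint} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Write $y\in S$ as $x+w$ with $x\in\Gamma$ and $|w|\le\sigma$, and let $w'=(1-\delta_0/(4\sigma))w$. If $|X-x|\le\delta_0/2$ and $|\xi-w'|\le\delta_0/8$, then $|Y-y|\le\delta_0$ and $|\xi|\le\sigma-\delta_0/8$. By (A1) and (A2),
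\begin{equation}\label{eq:start}
Q(B(y,\delta_0))\ge c\,\delta_0^{\,d+D+\beta}\qquad(y\in S).
\end{equation}
Since $\delta_0=1/\log n$, a union bound shows that $A_0$ is a $\delta_0$-picture with probability at least $1-n^{-3}$ for large $n$.

Let $k^*$ be the largest $k$ with $\delta_k\ge C_*r_n$, where $C_*\ge1$. Since $\gamma\ge2$, we have $\delta_{k^*}>n^{-1/2}$. There are at most $Cn^{D/2}$ pairs $(k,y)$ with $k<k^*$ and $y\in G_{\delta_{k+1}}\cap S_{\delta_k}$. For each pair, Lemma \ref{lem:witness} bounds the probability that no observation is a $\delta_k$-witness for $y$ by $\exp(-cC_*^\gamma\log n)$. Fix $C_*$ large. Then, with probability at least $1-n^{-2}$, the set $A_0$ is a picture and all these witnesses exist.

On this event, Lemmas \ref{lem:edt} and \ref{lem:refine} show by induction that, for all $k\le k^*$, the set $A_k$ is a $\delta_k$-picture and
\[
d_H(\hat\Gamma_k,\Gamma)+|\hat\sigma_k-\sigma|\le9\delta_k .
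\]
Since $9\delta_k+9\delta_{k+1}<14\delta_k$, the loop does not stop at any $k<k^*$. Each later accepted update moves the estimate by at most $14\delta_k$. So the final error is at most
\[
9\delta_{k^*}+14\sum_{k\ge k^*}\delta_k=37\delta_{k^*}\le74C_*r_n .
\]

On every outcome, $\hat\Gamma_0$ and $\hat\sigma_0$ are bounded, and the accepted updates add up to at most $28\delta_0$. So the loss is bounded, which gives the bound in expectation. For the same reason, all the sets $A_k$ lie in a ball of bounded radius. Stage $k$ involves $O(\delta_k^{-D})$ grid points and takes $O(n\delta_k^{-2D})$ operations by direct search. Summing over the stages gives $O(n^{D+1})$.
\end{proof}

\subsection{Proofs for the Lower Bound}

As in \citet{kim}, the logarithm comes from perturbing the manifold in many places at once. Additive noise creates a difficulty: each perturbation changes the density on a whole ball of radius $\sigma$, and these balls overlap. We use Prouhet--Thue--Morse signs to concentrate each change near a sphere. We then divide the unperturbed density among the perturbations, which reduces the problem to independent tests.

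\begin{proof}[Proof of Theorem \ref{thm:lower}]
Rescale so that $\sigma=1$, and extend $\Phi$ to be constant on $[1,\infty)$. Write $y=(y',y'')\in\R^d\times\R^{D-d}$ and identify $u\in\R^d$ with $(u,0)$. We may assume that $\Gamma_0$ contains $\{u\in\R^d:|u|\le5\}$. Let $w>0$ be small.

\smallskip
{\em Step 1: the manifolds.}
Let $K=\lceil\beta\rceil+1$, $M=2^{K+2}$ and $N=\lfloor1/(Mw)\rfloor$. For $0\le j<N$ and $0\le i<2^K$, put $u_{ji}=(Mj+4i)we_1$ and $u_j=u_{j0}$. Define signs $\tau_i=\pm1$ by the polynomial identity
\begin{equation}\label{eq:thue}
\sum_{i<2^K}\tau_iT^i=\prod_{l=0}^{K-1}\bigl(1-T^{2^l}\bigr).
\end{equation}
Fix a smooth $\psi:\R^D\to[0,1]$, supported in the open unit ball, with $\psi(0)=1$. For $\theta\in\{-1,1\}^N$ and a constant $\lambda\in(0,1]$, let
\[
F_\theta(x)=x+\lambda w^2\sum_{j,i}\theta_j\tau_i\,\psi\Bigl(\frac{x-u_{ji}}w\Bigr)e_{d+1},
\qquad\Gamma_\theta=F_\theta(\Gamma_0).
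\]
The summands have disjoint supports. For small $w$, the map $F_\theta$ is a diffeomorphism, it and its inverse are $(1+Cw)$-Lipschitz, and its derivative is $C\lambda$-Lipschitz. Choose $\Delta'$ strictly between $\Delta$ and the reach of $\Gamma_0$. By Theorem 4.19 of \citet{federer}, the reach of $\Gamma_\theta$ is at least
\[
(1+Cw)^{-2}\bigl((1+Cw)/\Delta'+C\lambda\bigr)^{-1}.
\]
Fix $\lambda$ so small that this exceeds $\Delta$ for all small $w$. The Lipschitz bounds also show that the uniform laws on the $\Gamma_\theta$ satisfy (A1) with constants independent of $w$.

For small $w$, the balls $B(u_{ji},w)$ meet $\Gamma_0$ only in the flat disc. So $\Gamma_\theta$ is obtained by replacing each disc $U_{ji}=\{u\in\R^d:|u-u_{ji}|<w\}$ with the graph of $\theta_j\tau_if(u-u_{ji})$ in the direction $e_{d+1}$, where $f(u)=\lambda w^2\psi(u/w)$. If $\theta_j=1$ and $\theta_j'=-1$, then $\Gamma_\theta$ contains $u_j+\lambda w^2e_{d+1}$, while $\Gamma_{\theta'}$ is the graph of a nonpositive function over $U_{j0}$. Hence
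\begin{equation}\label{eq:sep}
d_H(\Gamma_\theta,\Gamma_{\theta'})\ge\lambda w^2\qquad(\theta\ne\theta').
\end{equation}

The area element $J=(1+|\nabla f|^2)^{1/2}$ does not depend on the signs. So all the $\Gamma_\theta$ have the same volume $V\asymp1$, and the density of $Y$ has the form
\[
q_\theta=q_0+\sum_jg_{j,\theta_j}.
\]
Here $q_0$ comes from the part of $\Gamma_0$ outside the discs $U_{ji}$, and $g_{j,\pm}$ comes from the $2^K$ bumps of group $j$. Put $h_j=g_{j,+}-g_{j,-}$. Then
\begin{equation}\label{eq:hj}
h_j(y)=\frac1V\sum_i\tau_i\int_{|u|<w}\bigl[\phi(y-u_{ji}-u-f(u)e_{d+1})-\phi(y-u_{ji}-u+f(u)e_{d+1})\bigr]J(u)\,du .
\end{equation}

\smallskip
{\em Step 2: a pointwise bound.}
Let $t=1-|y''|^2$ and $\cR=\{y:\ t\ge C_3w^2\}$, where $C_3$ is a large constant. On $\cR$ define
\[
\ell=w\sqrt t,\qquad s_j=t-|y'-u_j|^2,\qquad
m_j=\Bigl(1+\frac{|s_j|}\ell\Bigr)^{-2}\mathbf 1\{|y'-u_j|\le2\sqrt t\}.
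\]
Note that $w^2\le\ell\le t/\sqrt{C_3}$. We claim that
\begin{equation}\label{eq:pointwise}
|h_j|\le Cw^{d+2}\ell^{\beta-1}m_j\qquad\text{on }\cR .
\end{equation}
The bumps of group $j$ lie in the convex set $Z_j=\{x:\ |x'-u_j|\le Mw,\ |x''|\le w^2\}$. For $x\in Z_j$, the number $1-|y-x|^2$ is within $3w^2$ of $t-|y'-x'|^2$. If $|y'-u_j|>2\sqrt t$, it is therefore negative for large $C_3$, and $h_j(y)=0$. Otherwise
\[
\bigl|\,1-|y-x|^2-s_j\bigr|\le C_4\ell\qquad(x\in Z_j),
\]
where $C_4=4M+M^2+3$. If $s_j<-2C_4\ell$, then again $h_j(y)=0$. Two cases remain.

Suppose that $s_j>2C_4\ell$. For $z\in y-Z_j$ we then have $1-|z|^2\in[s_j/2,3s_j/2]$ and $|z_1|\le3\sqrt t$. By \eqref{eq:thue}, the sum over $i$ in \eqref{eq:hj} is a mixed finite difference of $\phi$. It has $K$ steps of length at most $Mw$ in the direction $e_1$, and one step of length at most $2w^2$ in the direction $e_{d+1}$. The derivative $\partial_1^K\partial_{d+1}\phi(z)$ is a linear combination of the terms
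\[
z_{d+1}\,z_1^{2k-K}\,\Phi^{(k+1)}(1-|z|^2),\qquad K/2\le k\le K .
\]
By \eqref{eq:regular} and $s_j\le t$, each term is at most $Ct^{K/2}s_j^{\beta-1-K}$ in absolute value. So $|h_j|\le Cw^{d+2}\ell^Ks_j^{\beta-1-K}$. This implies \eqref{eq:pointwise}, because $\beta-1-K\le-2$.

Suppose instead that $|s_j|\le2C_4\ell$. For $u\in U_{ji}$, let $A(u)=t-|y'-u|^2$. Then $|A(u)|\le3C_4\ell\le t/2$ for large $C_3$, so $|\nabla A|\ge\sqrt t$ on $U_{ji}$. The level sets of $A$ are spheres, which meet $U_{ji}$ in $(d-1)$-dimensional measure at most $Cw^{d-1}$. So the image under $A$ of Lebesgue measure on $U_{ji}$ has density at most $Cw^{d-1}/\sqrt t=Cw^d/\ell$. Since $\Phi$ is nondecreasing,
\[
|h_j|\le\frac{Cw^d}{\ell}\int_{-\infty}^{3C_4\ell}\bigl[\Phi(s+3w^2)-\Phi(s-3w^2)\bigr]ds
\le\frac{Cw^{d+2}}{\ell}\,\Phi(3C_4\ell+3w^2)\le Cw^{d+2}\ell^{\beta-1}.
\]
This proves \eqref{eq:pointwise}.

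\smallskip
{\em Step 3: dividing $q_0$ among the groups.}
Let $y\in\cR$ have $m_j(y)>0$ for some $j$. Then $|y'|\le3$, so the ball $\{u\in\R^d:|u-y'|\le\sqrt t/2\}$ lies in the flat disc. A fixed fraction of this ball is outside all the $U_{ji}$, because translation by $2we_1$ carries their union into its complement and $2w\le\sqrt t/4$. On the ball, $\phi(y-u)\ge\Phi(3t/4)$. Hence
\[
q_0(y)\ge ct^{\beta+d/2}.
\]
Next, $s_j$ equals a function of $y$ minus $(y_1-Mjw)^2$. The condition $|s_j|\le2^k\ell$ therefore confines $Mjw$ to two intervals of length at most $(2^{k+1}\ell)^{1/2}$. It holds for at most $C2^{k/2}\sqrt\ell/w$ indices $j$. Summing over $k\ge0$ gives $\sum_jm_j\le C\sqrt\ell/w$. So, for a small constant $c_0$, the functions
\[
p_j=c_0\,t^{\beta+d/2}\frac w{\sqrt\ell}\,m_j\ \text{ on }\cR,\qquad p_j=0\ \text{ off }\cR,
\]
satisfy $\sum_jp_j\le q_0$.

\smallskip
{\em Step 4: Hellinger distances.}
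With the convention $0/0=0$,
\[
H_j:=\int\Bigl(\sqrt{p_j+g_{j,+}}-\sqrt{p_j+g_{j,-}}\Bigr)^2
\le\int_{\cR^c}(g_{j,+}+g_{j,-})+\int_\cR\frac{h_j^2}{p_j}.
\]
The bumps of group $j$ have mass at most $Cw^d$. The noise carries a point of them outside $\cR$ only if $|\xi''|\ge1-Cw^2$. Such noise vectors have $|\xi'|\le Cw$, so they fill a set of volume at most $Cw^{d+2}$, on which $\phi\le Cw^{2\beta}$. Thus the first integral is at most $Cw^{2\gamma}$.

For the second integral, \eqref{eq:pointwise} gives $h_j^2/p_j\le Cw^{2\gamma-1/2}\,t^{-3/4-d/2}\,m_j$. With $r=|y'-u_j|$ we have $|s_j|/\ell\ge|r-\sqrt t|/w$, and hence $\int m_j\,dy'\le Cw\,t^{(d-1)/2}$. It follows that
\[
\int_\cR\frac{h_j^2}{p_j}\le Cw^{2\gamma+1/2}\int_{\{t\ge C_3w^2\}}t^{-5/4}\,dy''\le Cw^{2\gamma}.
\]
So $H_j\le C_5w^{2\gamma}$ for all $j$.

\smallskip
{\em Step 5: independent tests.}
Draw $\theta$ uniformly from $\{-1,1\}^N$. Suppose that we observe $N+1$ Poisson processes, independent given $\theta$, with intensities $2n(p_j+g_{j,\theta_j})$ for $0\le j<N$ and $2n(q_0-\sum_jp_j)$. Their union is a Poisson process with intensity $2nq_\theta$. With probability $1-o(1)$ it has at least $n$ points, and a random selection of $n$ of them is then a sample from $q_\theta$. So it suffices to show that $\theta$ cannot be recovered from the separate processes.

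The two possible laws of process $j$ have Hellinger affinity $e^{-nH_j}$. By Le Cam's inequality $\int\min(p,q)\ge\frac12(\int\sqrt{pq})^2$, the Bayes error for $\theta_j$ is at least $\frac14e^{-2nH_j}$. The $N$ testing problems are independent, so any rule recovers all of $\theta$ with probability at most
\[
\prod_j\Bigl(1-\tfrac14e^{-2nH_j}\Bigr)\le\exp\Bigl(-\tfrac N4\,e^{-2C_5nw^{2\gamma}}\Bigr).
\]
Choose $w$ so that $2C_5nw^{2\gamma}=(\log n)/(4\gamma)$. Then $w^2\asymp r_n$ and $N\asymp(n/\log n)^{1/(2\gamma)}$. Hence $Nn^{-1/(4\gamma)}\to\infty$, and the bound tends to zero. By \eqref{eq:sep}, an estimate with error less than $\lambda w^2/2$ identifies $\theta$. This proves the theorem with $\mathcal M_n=\{\Gamma_\theta\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimax}]
The upper bounds follow from Theorem \ref{thm:upper}. For the lower bound, apply Theorem \ref{thm:lower} with $\phi\propto(\sigma^2-|z|^2)^\beta$. Take $\Gamma_0$ to be a large dilation of a smoothly embedded $d$-sphere that has a flat piece. This also covers closed curves in the model of GPVW, since thickness and reach agree for smooth closed curves \citep{gonzalez}.

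For open curves take $\Gamma_0$ to be a segment. Each $\Gamma_\theta$ is then the graph of a function $g$ with $\sup|g'|\to0$. The number $k=\sup|g''|$ is a positive multiple of $\lambda$ that does not depend on $n$, $\theta$ or the length of the segment. A circle through three points of the graph has curvature at most twice the absolute value of the corresponding second divided difference of $g$, and hence at most $k$. The thickness is also at most the smallest radius of curvature. So it lies in $[1/k,2/k]$. The conditions of GPVW hold if we choose $\lambda$ so that $1/k>\Delta$ and then take the segment longer than $4/k$.
\end{proof}

\subsection{Remaining Proofs}

\begin{proof}[Proof of Theorem \ref{thm:clutter}]
{\em 1.} Split the data into $\lceil\log_2n\rceil$ blocks of equal size $m$, discarding any remainder. Block $k$ will be used to construct $A_k$. Let $\zeta=(\log n)/m\asymp(\log^2n)/n$. Write $|T|=\vol(T\cap\cC)$ and $\lambda=(1-\eta)/|\cC|$. Let $\hat\lambda$ be the fraction of block $0$ in $\cC_0$, divided by $|\cC_0|$.

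Let $T$ be a set determined by the blocks before $k$, and let $\hat p$ be the fraction of block $k$ in $T$. Its conditional mean is $p=\lambda|T|+\eta Q(T)$. By Bernstein's inequality, with probability at least $1-n^{-D-3}$ we have $|\hat p-p|\le C(\sqrt{p\zeta}+\zeta)$ and $|\hat\lambda-\lambda|\le C\sqrt\zeta$. In that case
\[
\bigl|\,\hat p-\hat\lambda|T|-\eta Q(T)\bigr|\le b_T+\tfrac12\eta Q(T),
\qquad b_T=C_0\bigl(\sqrt{|T|\zeta}+\zeta\bigr),
\]
where $C_0$ depends only on $D$, $\cC$ and $\cC_0$. Call $T$ \emph{occupied} if $\hat p-\hat\lambda|T|>b_T$. On the event above,
\begin{equation}\label{eq:occupied}
\eta Q(T)>4b_T\ \Longrightarrow\ T\text{ is occupied}\ \Longrightarrow\ T\cap S\ne\emptyset .
\end{equation}

Modify the halving estimator in two places. Let $A_0$ consist of the $y\in G_{\delta_0}$ for which $B(y,\delta_0)$ is occupied, and return $\{0\}$ if there are none. In the refinement step, replace (b) by the condition that
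\[
T_y=\{x:\ x\text{ certifies }y,\ \ |\dist(x,\hat\Gamma)-\hat\sigma|\le50\delta\}
\]
is occupied. Only $O(n^{D/2})$ of the sets tested meet $\cC$, so \eqref{eq:occupied} holds for all of them with probability at least $1-n^{-2}$. Work on this event. By \eqref{eq:start}, $A_0$ is a $\delta_0$-picture for large $n$.

Suppose that \eqref{eq:pilot} holds at some stage. By \eqref{eq:occupied} and Lemma \ref{lem:refine}, every accepted point lies in $S\oplus(\delta/2)$, and every grid point of $S\setminus S_\delta$ is accepted. Let $y\in S_\delta$, so that $v(y)\ge-36\sigma\delta$. If $x$ is a $\delta$-witness for $y$, then \eqref{eq:lever} gives $(L+1)v(x)\ge Lv(y)-\sigma\delta$. Hence $\sigma-36\delta\le\dist(x,\Gamma)\le\sigma$, and so $x\in T_y$. By Lemma \ref{lem:witness}, $Q(T_y)\ge c\delta^\gamma$.

On the other hand, $T_y\subset\{x:|\dist(x,\Gamma)-\sigma|\le59\delta\}$. By the Steiner formula \citep[Theorem 5.6]{federer}, $\vol(\Gamma\oplus r)$ is a polynomial of degree at most $D$ for $0\le r<\Delta$. It is bounded there by $\vol(B(0,R+\Delta))$, so its derivative is uniformly bounded. Thus $|T_y|\le C\delta$. By \eqref{eq:occupied}, $T_y$ is occupied whenever $\delta^{2\gamma-1}\ge C\zeta$ for a large enough $C$. The proof now ends as for Theorem \ref{thm:upper}, with $\zeta^{1/(2\gamma-1)}$ in place of $r_n$.

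\smallskip
{\em 2.} Let $K=\lceil\beta\rceil+1$ and $T=\{u\in[0,1]^d:\sum u_i<1\}$. Let $k(x,u)=\sum_lP_l(x)P_l(u)$, where the $P_l$ form an orthonormal basis in $L^2([1,2]^d)$ of the polynomials of degree less than $K$. For a constant $\Lambda\ge1$ put
\[
g(u)=\Lambda^{-d}\,\mathbf 1\{u\in[\Lambda,2\Lambda]^d\}\int_Tk(x/\Lambda,u/\Lambda)\,dx .
\]
Then $g$ and $\mathbf 1_T$ have the same moments of order less than $K$. Fix $\Lambda$ so large that $|g|\le1/2$.

Let $\mu_0$ be uniform on a fixed cube $[0,s]^d\times\{0\}\subset B(0,R)$. For small $\epsilon$, let $\mu_1$ have density $1-\mathbf 1_T(u/\epsilon)+g(u/\epsilon)$ with respect to $\mu_0$. The supports are the cube and the cube with one corner cut off. Both are convex, so they have infinite reach, and (A1) holds for small $a$. Their Hausdorff distance is $\epsilon/\sqrt d$.

The signed measure $\mu_0-\mu_1$ is supported in a ball $B(0,C_6\epsilon)$, has total variation at most $C\epsilon^d$, and annihilates polynomials of degree less than $K$. Let $h$ be its convolution with a regular density $\phi$. Then $h(y)=0$ for $|y|>\sigma+C_6\epsilon$, and $|h(y)|\le C\epsilon^{d+\beta}$ when $\bigl||y|-\sigma\bigr|\le2C_6\epsilon$. For the remaining $y$, Taylor's theorem and \eqref{eq:regular} give $|h(y)|\le C\epsilon^{d+K}(\sigma-|y|)^{\beta-K}$. Since $K\ge\beta+1$, we get $\int h^2\le C\epsilon^{2\gamma-1}$.

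Both mixture densities are at least $\lambda>0$ on $\cC$, so their $\chi^2$ divergence is at most $C\epsilon^{2\gamma-1}$. Take $\epsilon=cn^{-1/(2\gamma-1)}$ with $c$ small. The laws of the two samples are then at total variation distance at most $1/2$, and Le Cam's two-point argument gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
Rescale so that $\sigma=1$, and let $\mathcal F$ denote the Fourier transform. The function $k(z)=(1-|z|)_+^2$ satisfies $\mathcal Fk\ge0$ on $\R^2$ \citep{askey}, and $\mathcal Fk\ge c$ near the origin. By the beta integral, $\phi(z)$ is a constant multiple of $\int_0^1s^2k(z/s)(1-s)^{\beta-3}ds$. Hence
\[
\mathcal F\phi(\omega)=c\int_0^1s^4\,\mathcal Fk(s\omega)(1-s)^{\beta-3}ds\ge c(1+|\omega|)^{-5}.
\]
Fix a smooth $\psi$ with $\mathbf 1_{B(0,1/2)}\le\psi\le\mathbf 1_{B(0,1)}$, and let $h=n^{-1/13}$. The function
\[
m(x)=\EE\,\psi\Bigl(\frac{x-X}h\Bigr)
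=\frac{h^2}{(2\pi)^2}\int\frac{\mathcal F\psi(h\omega)}{\mathcal F\phi(\omega)}\,\EE\,e^{i\ip\omega{x-Y}}\,d\omega
\]
is at least $ah/2$ on $\Gamma$ and vanishes outside $\Gamma\oplus h$. Define $\hat m$ by replacing the last expectation with a sample mean. Then $\EE\sup_x|\hat m(x)-m(x)|\le Cn^{-1/2}h^{-5}=o(h)$. So, with probability tending to one, the set $\{\hat m\ge ah/4\}$ lies between $\Gamma$ and $\Gamma\oplus h$.
\end{proof}

\end{document}
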